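\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EGD}{\textsc{Editing to a Graph of Given Degrees}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hG}{\widehat G}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Editing to a Graph of Given Degrees\\ by Meeting in the Middle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \EGD, every vertex of a graph has a prescribed degree of at most $d$, and these degrees have to be reached by at most $k$ vertex deletions, edge deletions and edge additions. Golovach solved the problem in time $2^{O(kd^2+k\log k)}\cdot\poly(n)$. For every $\varepsilon>0$, we give a deterministic algorithm with running time $2^{O(k)}d^{(1/2+\varepsilon)k}\cdot\poly(n)$. It also handles edge weights and deletion costs. With weights, a constant below $1/2$ would beat the meet-in-the-middle exponent of $k$-SUM. For arbitrary lists of degrees we obtain the running time $(2d)^{O(k)}\cdot\poly(n)$, and we show that this is optimal up to the constant in the exponent unless $\mathrm{FPT}=\mathrm{W}[1]$.
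\end{abstract}

\section{Introduction}
A graph editing problem asks whether a few local changes can give a graph a desired property. If the property is defined by finitely many forbidden induced subgraphs, a bounded search tree solves the problem, as was shown by Cai~\cite{Cai}. Degree constraints behave differently. They are not hereditary, and a vertex of too small degree can be repaired by an edge to any part of the graph.

The parameterized study of such problems goes back to Moser and Thilikos~\cite{MT} and Mathieson and Szeider~\cite{MS}. We consider the following problem, where $S$ is a subset of $\{$vertex deletion, edge deletion, edge addition$\}$.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\EGD\\[2pt]
\begin{tabular}{r p{.76\textwidth}}
\textit{Instance:} & A graph $G$, positive integers $d,k$ and $\delta\colon V(G)\to\{0,\ldots,d\}$.\\
\textit{Parameters:} & $d$ and $k$.\\
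\textit{Question:} & Can at most $k$ operations from $S$ turn $G$ into a graph in which every remaining vertex $v$ has degree $\delta(v)$?
\end{tabular}
\end{minipage}}
\end{center}

In the \emph{weighted version}, edges have positive integer weights, and the degree of a vertex is the total weight of its edges. Vertices and edges also have positive integer deletion costs. An added edge joins two vertices that are non-adjacent in the input graph, and it has weight one and cost one. The total cost must be at most $k$. In the \emph{list version}, moreover, $\delta(v)\subseteq\{0,\ldots,d\}$ is a set of admissible degrees.

Moser and Thilikos~\cite{MT} used a search tree with $(d+2)^k$ leaves for deleting vertices to obtain a $d$-regular graph. Mathieson and Szeider~\cite{MS} proved that \EGD\ is W[1]-hard for the parameter $k$ if vertex deletion is in $S$. By first-order model checking, they showed that it is FPT for the parameter $k+d$, even with weights and lists. Golovach~\cite{Gol} gave the first explicit algorithm that combines vertex deletions with edge additions. It runs in time $2^{O(kd^2+k\log k)}\cdot\poly(n)$, and we know of no later improvement; see~\cite{FNN,GM,Mat} for related results. Golovach asked whether this time can be reduced, and whether there is a feasible algorithm for costs and lists. The second question reappears as Open Problem~4.1 in the survey of Crespelle, Drange, Fomin and Golovach~\cite{CDFG}.

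In Section~\ref{sec:alg} we solve \EGD\ and its weighted version in time $2^{O(k)}d^{(1/2+\varepsilon)k}\cdot\poly(n)$ for every $\varepsilon>0$. Thus $d^2$ in Golovach's exponent becomes $\log d$, and the term $k\log k$ disappears. For large $d$, the exponential factor is about the square root of the size of the search tree for vertex deletions alone. We follow the meet-in-the-middle method of Horowitz and Sahni~\cite{HS}. The difficulty is that a search tree is adaptive: the $O(d)$ choices for an operation become known only after the earlier operations are fixed. We show that a solution can nevertheless be split into two halves that can be listed separately. In the same section we solve the list version in time $(2d)^{O(k)}\cdot\poly(n)$.

In Section~\ref{sec:low} we give two lower bounds. In the weighted version, the constant $1/2$ cannot be lowered without the same improvement for $k$-SUM. The list version has no algorithm with running time $f(k)d^{o(k)}\cdot\poly(n)$ unless $\mathrm{FPT}=\mathrm W[1]$. Refutations of the Exponential Time Hypothesis have recently been announced (see~\cite{KPSXZ}), and our results use neither this hypothesis nor its negation.

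\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent{\bf Graphs.}
Graphs are finite, simple and undirected. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$, and $N_G[X]=\bigcup_{v\in X}N_G[v]$. For a set $A$ of pairs, $V(A)$ is the set of their ends and $d_A(v)$ is the number of pairs that contain $v$. The weight of an edge $uv$ is $\omega(uv)$. An edge of weight greater than $d$ cannot survive, so we assume that $\omega\le d+1$. The input graph has $n$ vertices, and $\poly(n)$ is a polynomial in the input size. For parameterized complexity we refer to~\cite{Book}.

\medskip
\noindent{\bf Tools.}
If $a\ge1$ and $N\le ak$, then
\begin{equation}\label{eq:bin}
\sum_{i\le j}\binom Ni\le a^j(1+1/a)^N\le 3^ka^j .
\end{equation}
Also, on a set of size $O(k)$ there are $2^{O(k)}$ non-negative integer functions with sum $O(k)$. A spanning subgraph with prescribed degrees can be found in polynomial time if it exists~\cite{Tutte,Edm}. We call this a \emph{factor computation}. We derandomize by the following result of Linial, Luby, Saks and Zuckerman.

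\begin{lemma}[\cite{LLSZ}]\label{lem:rect}
Given $m$, $N$ and $\eta>0$, one can construct in time polynomial in $mN/\eta$ a subset of $\{1,\ldots,m\}^N$ that meets every product $R_1\times\cdots\times R_N\subseteq\{1,\ldots,m\}^N$ of size at least $\eta m^N$.
\end{lemma}

\noindent{\bf Reduced instances.}
Both algorithms start by applying the following rule exhaustively. Only branches that respect $S$ and the remaining budget are created.

\medskip
\noindent{\bf Branching rule.}
If $v$ has more than $2d$ neighbors, fix $2d$ edges at $v$. Either delete $v$, or choose $d$ of these edges and, for each chosen edge $uv$, delete $u$ or $uv$.

\medskip
The rule is correct because a surviving vertex keeps at most $d$ edges. The number of leaves satisfies $T(k)\le T(k-1)+8^dT(k-d)$, so it is at most $16^k$. Each leaf is a \emph{reduced instance}: a graph $G$ in which every vertex has at most $2d$ neighbors, with a budget $k_0\le k$. Let $V=V(G)$, and let $\hG$ be the subgraph of the input graph induced by $V$. It has at most $k$ more edges than $G$.

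\medskip
\noindent{\bf Solutions.}
In a reduced instance, a \emph{deletion} is a vertex or an edge of $G$, and an \emph{addition} is a pair of distinct vertices that are non-adjacent in $\hG$. We only ever consider operations of the kinds in $S$. A \emph{solution} is a triple $(U,D,A)$ of cost at most $k_0$, where $U\subseteq V$, $D\subseteq E(G-U)$ and $A$ is a set of additions on $V\setminus U$, such that $G-U-D+A$ satisfies the degree constraints. Given a solution, we always write $X=U\cup V(D)\cup V(A)$. Then
\[
|X|\le2k\qquad\text{and}\qquad |N_{\hG}[X]|\le 2k(2d+1)+k\le7kd .
\]

The \emph{support} of a deleted vertex $u$ is $N_G[u]$. The support of a deleted or added edge consists of its ends. For a set $O$ of deletions, $V(O)$ is the union of their supports. The \emph{components} of $O$ are defined by linking two deletions whenever their supports meet.

\begin{lemma}\label{lem:grow}
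Let $K\subseteq V$ and $j\le k$. In time $2^{O(k)}d^j\cdot\poly(n)$ one can list all sets $O$ of at most $j$ deletions such that $|K\cup V(O)|\le2k$ and the support of each component of $O$ meets $K$.
\end{lemma}

\begin{proof}
Every vertex is in the support of at most $5d$ deletions. Given $O$, put $K$ in a queue. When a vertex $v$ is processed, record the unrecorded deletions of $O$ whose supports contain $v$, and append the new vertices of these supports to the queue in a fixed order. All of $O$ gets recorded. A record consists of the position of $v$ in the queue and the index of the deletion among those at $v$. So $O$ can be recovered from a set of at most $j$ out of $10kd$ possible records, and \eqref{eq:bin} applies.
\end{proof}

\section{A faster FPT-algorithm for Editing to a Graph of Given Degrees}\label{sec:alg}
The main result of the paper is the following theorem.

\begin{theorem}\label{thm:main}
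For every $\varepsilon>0$ and every $S$, \EGD\ and its weighted version can be solved deterministically in time $2^{O(k)}d^{(1/2+\varepsilon)k}\cdot\poly(n)$. The hidden constant and the polynomial depend only on $\varepsilon$.
\end{theorem}

It suffices to solve a reduced instance. We use a positive integer $g$ and a rational $\gamma\in(0,1)$. Both are constants that will be chosen at the end, first $g$ and then $\gamma$. For bounded $k$ brute force takes polynomial time, so we assume that $\gamma k\ge1$. A quantity is \emph{small} if it is at most
\[
2^{O(k)}d^{C\gamma k}(dn)^{O(1)},
\]
where $C$ depends on $g$ only, while the constants in the $O$-notation may depend on both $g$ and $\gamma$. A product of small quantities is small if their number is bounded in terms of $g$. Let $\lambda=\log_2(2d)+(\log_2n)/k$. Then $\lambda^k\le(\log_2(2d))^kn^2$. Every fixed power of $\log_2(2d)$ is $O(d^\gamma)$, so $\lambda^{O(k)}$ is small.

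Let $\ex(v)$ be the weighted degree of $v$ in $G$ minus $\delta(v)$, and let $Z=\{v\in V\mid\ex(v)\ne0\}$. The \emph{loss} caused by a set $O$ of deletions is the vector $\ell_O\in\mathbb Z^V$ given by
\[
\ell_O(v)=\sum_{u\in O\cap N_G(v)}\omega(uv)+\sum_{uv\in O}\omega(uv).
\]
The degree constraints for $(U,D,A)$ say that
\begin{equation}\label{eq:sol}
\ell_{U\cup D}(v)-d_A(v)=\ex(v)\qquad\text{for all }v\in V\setminus U.
\end{equation}
In particular, $\ex(v)=\ell_U(v)$ for $v\notin X$. Hence $N_G[U]\subseteq X\cup Z$ and $Z\subseteq N_G[U]\cup X$, and the latter gives $|Z|\le3kd$. We answer NO if $|Z|>3kd$ and YES if $Z=\emptyset$. From now on, $1\le|Z|\le3kd$.

\subsection{Preliminaries}
Our first lemma lets two partial solutions locate their disagreements without being compared. A vector in $\mathbb Z^V$ is \emph{tame} if its entries have absolute value at most $10d^2$ and it has at most $2k$ non-zero entries outside $Z$. We write $\dist$ for the Hamming distance. The lemma gives a sparse cover in the spirit of Awerbuch and Peleg~\cite{AP}. Its proof combines coordinate sampling~\cite{IM} with the halving argument of online learning~\cite{Lit}.

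\begin{lemma}\label{lem:center}
Let $\mathcal X$ be a set of $M$ tame vectors, where $\log M=O(k\lambda)$, and let $r\ge k$. In time $M$ times a small factor, one can assign to each $x\in\mathcal X$ a small number of vectors, called its \emph{centers}, such that
\begin{itemize}
\item[i)] every center of $x$ is at distance $O(r\lambda)$ from $x$,
\item[ii)] any $x,y\in\mathcal X$ with $\dist(x,y)\le r$ have a common center.
\end{itemize}
\end{lemma}

\begin{proof}
All centers will vanish outside $Z$. This adds at most $2k$ to the distances in i), so we ignore those coordinates. Identify $Z$ with the cyclic group $\mathbb Z_m$. Let $p=\gamma k$ and $\Delta=r\log_2(2M)/p=O(r\lambda)$.

For $I\subseteq\mathbb Z_m$ and $j\in\mathbb Z_m$, partition $\mathcal X$ into \emph{buckets} according to the entries on $I+j$. Let $z_j(x)$ have, in each coordinate, a most frequent value in the bucket of $x$, with ties broken in a fixed way. We start with $I=\emptyset$. Suppose that the average of $\dist(x,z_j(x))$ over the $mM$ pairs $(j,x)$ exceeds $\Delta$. Then there is $s\in\mathbb Z_m$ such that $x$ and $z_j(x)$ differ at $s+j$ for more than $M\Delta$ pairs. We add $s$ to $I$, which at least halves the bucket for each of these pairs. For one pair this can happen at most $\log_2M$ times. So we reach a set $I$ with average at most $\Delta$ and $|I|\le m(\log_2M)/\Delta\le mp/r$.

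For every $y\in\mathcal X$, every $j$ and every way of changing at most $3p$ entries of $y$ on $I+j$, look up the bucket with the resulting entries on $I+j$. If it exists and its vector $z_j$ is within distance $6\Delta+r$ of $y$, make this vector a center of $y$. By \eqref{eq:bin}, there are $2^{O(k)}d^{9p}$ such changes, which is small.

Call $x$ \emph{served} if the average of $\dist(x,z_j(x))$ over $j$ is at most $2\Delta$. At least half of the vectors are served. Let $x$ be served and let $\dist(x,y)\le r$. Every coordinate lies in $I+j$ for exactly $|I|$ values of $j$. So, on average over $j$, the vectors $x$ and $y$ differ in at most $p$ coordinates of $I+j$. By Markov's inequality, for some $j$ they differ in at most $3p$ of these coordinates and also $\dist(x,z_j(x))\le6\Delta$. Then $z_j(x)$ is a center of both $x$ and $y$.

We repeat the construction with the same $\Delta$, forming the buckets from the vectors that have not been served yet, while $y$ still ranges over all of $\mathcal X$. After at most $\log_2(2M)$ rounds every vector has been served.
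\end{proof}

Next we distribute items between two sides. The items arrive in rounds, and the side that can take an item depends on all earlier decisions. The lemma says that the sides can be kept balanced if one item may belong to both. The proof adapts the bivalency argument from distributed consensus~\cite{AT}.

\begin{lemma}\label{lem:bal}
Let $L_1,\ldots,L_m$ be disjoint finite sets whose elements have non-negative sizes with sum at most $k$, and let $W_t=L_1\cup\dots\cup L_t$. Suppose that for $0\le t<m$ and $Q\subseteq W_t$ we have sets $\psi_t(Q)$ with $\psi_t(Q)\cup\psi_t(W_t\setminus Q)=L_{t+1}$. Then there are sets $Q_1^t,Q_2^t$ for $0\le t\le m$ such that, with $\widetilde Q_i^t=Q_i^t\setminus Q_{3-i}^t$,
\begin{itemize}
\item[i)] $Q_1^t\cup Q_2^t=W_t$ and $|Q_1^t\cap Q_2^t|\le1$,
\item[ii)] $\widetilde Q_i^t$ has total size at most $k/2$,
\item[iii)] for $t<m$, $Q_i^{t+1}\cap W_t\in\{Q_i^t,\widetilde Q_i^t\}$ and $Q_i^{t+1}\cap L_{t+1}\subseteq\psi_t(Q_i^t)\cup\psi_t(\widetilde Q_i^t)$.
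\end{itemize}
\end{lemma}

\begin{proof}
Complements at level $t$ are taken in $W_t$. An \emph{extension} of $Q\subseteq W_t$ is a set $Q\cup J$ with $J\subseteq\psi_t(Q)$ and $L_{t+1}\setminus J\subseteq\psi_t(W_t\setminus Q)$. Every set has an extension, and the complement of an extension of $Q$ is an extension of the complement of $Q$. Call a set \emph{heavy} at level $m$ if its complement has total size at most $k/2$. Call it heavy at level $t<m$ if it has an extension that is heavy at level $t+1$. By backward induction, at each level at least one of any two complementary sets is heavy, and the complement of a heavy set has total size at most $k/2$.

We construct $P_t,P_t'\subseteq W_t$ that differ in at most one element, such that $P_t$ and $W_t\setminus P_t'$ are heavy. Since $W_0=\emptyset$, we can take $P_0=P_0'=\emptyset$. Given $P_t$ and $P_t'$, choose a heavy extension $J$ of $P_t$ and an extension $J'$ of $P_t'$ with a heavy complement. Let $J=J_0,\ldots,J_s=J'$ be obtained by switching the elements of the symmetric difference of $J$ and $J'$ one at a time. Let $J_j$ be the last heavy set of this sequence. Then $P_{t+1}=J_j$ and $P_{t+1}'=J_{\min\{j+1,s\}}$ are as required.

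Put $Q_1^t=P_t\cup P_t'$ and $Q_2^t=W_t\setminus(P_t\cap P_t')$. Then i) holds, and ii) follows from $\widetilde Q_1^t\subseteq P_t'$ and $\widetilde Q_2^t\subseteq W_t\setminus P_t$. The sets $Q_1^t,\widetilde Q_1^t$ are $P_t,P_t'$ in some order, and $Q_2^t,\widetilde Q_2^t$ are their complements. Every set of the sequence lies between $J\cap J'$ and $J\cup J'$, and this gives iii).
\end{proof}

A solution may delete vertices and edges far from $Z$ in order to create ends for new edges. Call a component of $U\cup D$ \emph{free} if its support avoids $Z$. We show that the free components can be made to meet a set of $O(kd)$ vertices. As in~\cite{Gol}, we describe parts of a solution by sequences of deficiencies.

\begin{lemma}\label{lem:free}
In small time one can construct a family $\mathcal Y$ of sets of $O(kd)$ vertices with the following property. If a solution exists, then for some solution of minimum cost, some $Y\in\mathcal Y$ meets the support of every free component.
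\end{lemma}

\begin{proof}
A \emph{block} is a pair $(O,B)$ such that
\begin{itemize}
\item $O$ is a set of deletions with exactly one component, $V(O)\cap Z=\emptyset$, and no edge of $O$ has an end in $O$,
\item $B$ is a set of additions on $V(O)\setminus O$, and every $v\in V(O)\setminus O$ has a non-negative \emph{deficiency} $\ell_O(v)-d_B(v)$.
\end{itemize}
Its \emph{type} $\tau$ is the cost of $O\cup B$ followed by the sorted sequence of positive deficiencies. Let $|\tau|$ be the sum of the entries of $\tau$. There are at most $2^s$ types with $|\tau|=s$. Every vertex of $V(O)\setminus O$ has a positive loss, so $|V(O)|\le2|\tau|$.

A free component $O$ of a solution forms a block with the pairs of $A$ inside $V(O)$. By \eqref{eq:sol}, the deficiency of $v$ is the number of pairs of $A$ that join $v$ to vertices outside $V(O)$. Hence the values $|\tau|$ of the blocks of a solution sum to at most $2k$.

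A type is \emph{short} if $|\tau|\le\gamma k$. We find a block for every feasible combination of a short type and a support. To do so, we list the sets $O$ by Lemma~\ref{lem:grow} with $|K|=1$ and $j=\lfloor\gamma k\rfloor$, try the $2^{O(k)}$ functions $d_B$, and use a factor computation. This takes small time. For each short $\tau$, we greedily select blocks of type $\tau$ with disjoint supports, until we have $8kd$ blocks or no block can be added. Let $Y_\tau$ be the union of their supports.

Take a solution of minimum cost with the fewest blocks that have a short type $\tau$ and avoid $Y_\tau$. Suppose that $(O,B)$ is such a block. Then $8kd$ blocks of its type were selected, so the support of one of them, say $(O',B')$, avoids $N_{\hG}[X]$. Replace $O$ and $B$ by $O'$ and $B'$. For each pair of $A$ with exactly one end in $V(O)$, move this end to $V(O')$, using a deficiency-preserving bijection between the vertices of positive deficiency. The moved pairs are distinct. They join $X$ to $V(O')$, so they are additions. No operation affects $V(O)$ any more, and $V(O)\cap Z=\emptyset$. So we obtain a solution of the same cost. It has the block $(O',B')$, and the other blocks keep their supports and types. This contradicts our choice.

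Thus every block of this solution with a short type $\tau$ meets $Y_\tau$, and there are at most $2/\gamma$ other blocks. Split each $Y_\tau$ into at most $16k|\tau|$ groups of at most $d$ vertices, and give each of these groups the price $|\tau|$. A member of $\mathcal Y$ is a union of groups of total price at most $2k$, together with at most $2/\gamma$ arbitrary vertices. It has $O(kd)$ vertices, and some member meets all blocks of our solution. The number of choices of groups is at most
\[
4^{2k}\prod_\tau\bigl(1+4^{-|\tau|}\bigr)^{16k|\tau|}\le16^k\exp\Bigl(16k\sum_{s\ge1}s2^{-s}\Bigr)=2^{O(k)}.\qedhere
\]
\end{proof}

Finally, we need short names for the ends of new edges. We use the two-level hashing of Fredman, Koml\'os and Szemer\'edi~\cite{FKS}.

\begin{lemma}\label{lem:hash}
Let $H$ be a set of $30kd$ elements. In small time one can construct a family of functions $h\colon V\to H$ with the following property. If $X\subseteq X^*\subseteq V$, $|X|\le2k$ and $|X^*|\le7kd$, then some $h$ in the family has $h(u)\ne h(v)$ for all distinct $u\in X$ and $v\in X^*$.
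\end{lemma}

\begin{proof}
Carter and Wegman~\cite{CW} give a set $\Omega$ of $O(n^2)$ seeds and functions $h_{\alpha,b}\colon V\to\{1,\ldots,b\}$, for $\alpha\in\Omega$ and $b\ge1$, such that two distinct vertices collide for at most a $1/b$ fraction of the seeds. We have to separate at most $14k^2d$ pairs. For some $\alpha$, at most $14kd$ of them collide under $h_{\alpha,k}$. Suppose that $c_j$ pairs collide at the value $j$, and let $m_j=\lfloor c_j/d\rfloor+1$. Then $\sum_jm_j\le15k$. For at least half of the seeds $\alpha_j$, the function $h_{\alpha_j,2dm_j}$ separates all these $c_j$ pairs. With such seeds, the function
\[
h(v)=\bigl(j,h_{\alpha_j,2dm_j}(v)\bigr),\qquad\text{where }j=h_{\alpha,k}(v),
\]
separates all the required pairs and takes at most $30kd$ values. We try all $\alpha$, all $2^{O(k)}$ sequences $(m_j)$, and all $(\alpha_1,\ldots,\alpha_k)$ given by Lemma~\ref{lem:rect} for $\eta=2^{-k}$.
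\end{proof}

\subsection{The algorithm}
The algorithm has three stages. The first lists possible halves of the set of deleted vertices with a neighbor outside $X$. It treats these vertices in $g$ rounds, in decreasing order of their number of such neighbors. The second stage adds the other operations. The third finds two halves that fit together.

\medskip
\noindent{\bf Listing sets of deleted vertices.}
Let $\theta=\lceil(3d)^{1/g}\rceil$ and $r_t=\theta^{g-t}$ for $0\le t\le g$. We construct families $\cU_0,\ldots,\cU_g$ of sets $Q\subseteq V$ with
\begin{equation}\label{eq:Q}
|Q|\le k/2+1\qquad\text{and}\qquad|N_G[Q]\setminus Z|\le2k .
\end{equation}
Let $\cU_0=\{\emptyset\}$. Given $\cU_t$, let $\cU_t^-$ consist of the sets obtained from its members by removing at most one vertex. For $Q\in\cU_t^-$, the vectors $\ell_Q$ and $\ex-\ell_Q$ are tame. We apply Lemma~\ref{lem:center} to the set of all these vectors with $r=3kr_t$. A \emph{hint} for $Q$ at level $t$ is a set
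\begin{equation}\label{eq:hint}
Q\cup\{v\mid\ell_Q(v)\ne z(v)\}\cup\{v\mid\ex(v)-\ell_Q(v)\ne z'(v)\},
\end{equation}
where $z$ is a center of $\ell_Q$ and $z'$ is a center of $\ex-\ell_Q$. Each $Q$ has a small number of hints, and a hint has $O(kr_t\lambda)$ vertices. A \emph{state} at level $t$ is a tuple $(Q,\widetilde Q,C,\widetilde C)$, where $Q\in\cU_t$, $\widetilde Q\subseteq Q$, $|Q\setminus\widetilde Q|\le1$, and $C,\widetilde C$ are hints for $Q,\widetilde Q$ respectively.

Let $t<g$. A \emph{candidate} for a hint is a vertex with at least $r_{t+1}/2$ neighbors in it. By counting edges, a hint has $O(kd\theta\lambda)$ candidates. The family $\cU_{t+1}$ consists of all sets satisfying \eqref{eq:Q} that can be obtained from a state at level $t$ by adding candidates for $C$ or $\widetilde C$ to one of $Q$ and $\widetilde Q$.

\begin{lemma}\label{lem:count}
Up to small factors, $\cU_t$ has at most $(d\theta)^j$ sets with at most $j$ vertices, and all families and hints are constructed in time $(d\theta)^{k/2}$.
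\end{lemma}

\begin{proof}
We use induction on $t$, and we may assume that $j\le k/2+1$. A set of $\cU_{t+1}$ with at most $j$ vertices arises from some $Q\in\cU_t$ with $a\le j+1$ vertices, one of a small number of states for $Q$, and at most $j+1-a$ added candidates. By \eqref{eq:bin}, the candidates can be chosen in $(2\lambda)^{O(k)}(d\theta)^{j+1-a}$ ways. Since $d\theta$ is small, each of the $g$ rounds contributes a small factor. The same count and Lemma~\ref{lem:center} bound the time.
\end{proof}

\noindent{\bf Listing outlines.}
Let $\kappa=k/2+\gamma k+6/\gamma+1$. We go through
\begin{itemize}
\item all $Y\in\mathcal Y$ and all states $(Q,\widetilde Q,C,\widetilde C)$ at level $g$,
\item all $a,b,c\in\{0,\ldots,k\}$ with $|Q|+a+b+c\le\kappa$,
\item all sets $K$ made of at most $2k$ vertices of $C\cup\widetilde C$, at most $b$ vertices of $Z\cup Y$, and at most $6/\gamma$ arbitrary vertices,
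\item all sets $O$ of at most $c$ deletions given by Lemma~\ref{lem:grow} for $K$.
\end{itemize}
For each choice we output the \emph{outline} $(Q\cup O,\,K\cup V(O),\,a)$. We have $|C\cup\widetilde C|=O(k\lambda)$ and $|Z\cup Y|=O(kd)$. So, up to small factors, there are $(d\theta)^j$ states with $|Q|=j$, $d^b$ choices of $K$ and $d^c$ choices of $O$. Hence, up to a small factor, the number of outlines with a given $a$, and the time to list them, is at most
\begin{equation}\label{eq:outl}
(d\theta)^{k/2}d^{-a}.
\end{equation}

\begin{lemma}\label{lem:outl}
If a solution exists, then there are a solution $(U,D,A)$, outlines $(F_1,X_1,a_1)$ and $(F_2,X_2,a_2)$, and a partition $A=A_1\cup A_2$ such that
\begin{itemize}
\item[i)] $F_1\cup F_2=U\cup D$ and $X_1\cup X_2=X$,
\item[ii)] every pair of $A_i$ has an end in $X_i$, and all but at most $a_i$ of them have both ends in $X_i$.
\end{itemize}
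\end{lemma}

\begin{proof}
Take the solution and the set $Y$ from Lemma~\ref{lem:free}. For $0\le t\le g$, let
\[
W_t=\{u\in U\mid |N_G(u)\setminus X|\ge r_t\},\qquad R_t=W_t\cup\{v\in V\mid\ell_{W_t}(v)\ne\ex(v)\}.
\]
Then $W_0=\emptyset$. For $1\le t\le g$, let $L_t=W_t\setminus W_{t-1}$, and give its elements size one. If $v\notin X$, then $\ex(v)-\ell_{W_t}(v)=\ell_{U\setminus W_t}(v)$. Therefore
\begin{equation}\label{eq:R}
R_t\setminus X=\bigcup_{u\in U\setminus W_t}N_G(u)\setminus X .
\end{equation}
In particular, $|R_t|\le2k+kr_t\le3kr_t$, and $R=R_g$ is a subset of $X$.

\smallskip
\emph{A forest on the remaining operations.}
The operations of $(U\setminus W_g)\cup D\cup A$ have their supports in $X$. Let $\Gamma$ be the bipartite graph with a node for each of these operations and a node for each vertex of $X$, where an operation is adjacent to the vertices of its support. (A vertex of $U\setminus W_g$ gives two nodes.)

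Every component of $\Gamma$ meets $R$. Indeed, a component that avoids $R$ contains an operation. If we cancel all its operations, then each of its vertices $v$ survives and has the loss $\ell_{W_g}(v)=\ex(v)$, and no other vertex is affected. This would give a cheaper solution.

Every component of $\Gamma-A$ meets $R\cup Z\cup Y$. To see this, consider one that avoids $R\cup Z$. Its vertices satisfy $\ell_{W_g}(v)=\ex(v)=0$, so they are outside $N_G[W_g]$. It contains a deletion, because otherwise it is a single vertex with no loss and with $d_A(v)>0$, contrary to \eqref{eq:sol}. Its deletions thus form a free component of $U\cup D$, and so it meets $Y$.

Identify the nodes of $R$, take a maximal forest in the resulting graph without the nodes of $A$, extend it to a spanning tree of the whole graph, and undo the identification. We obtain a spanning forest $T$ of $\Gamma$ with exactly one node of $R$ in each tree. A component of $T-A$ that avoids $R$ spans a component of $\Gamma-A$, so it meets $Z\cup Y$.

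The forest $T$ has at most $3k$ nodes. Repeatedly take a deepest node whose subtree has more than $\gamma k$ nodes, put it into a set $P$ and discard its subtree. Then replace each addition in $P$ by its two ends. Now $|P|\le6/\gamma$, $P\cap A=\emptyset$, and every component of $T-P$ has at most $\gamma k$ nodes. Let $L_{g+1}$ be the set of these components. The size of a component is its number of operations. The sizes in $L_1,\ldots,L_{g+1}$ sum to at most $k$.

\smallskip
\emph{Distributing the operations.}
Let $t\le g$, $Q\subseteq W_t$ and $\overline Q=W_t\setminus Q$. If $Q$ or $\overline Q$ is not in $\cU_t^-$, put $\psi_t(Q)=L_{t+1}$. Otherwise $\ell_Q$ and $\ex-\ell_{\overline Q}$ differ only on $R_t$, so we can fix a common center $z_Q$ of these vectors. Let $C_t(Q)$ be the hint \eqref{eq:hint} with $z=z_Q$ and $z'=z_{\overline Q}$. Wherever $\ell_Q$ and $\ex-\ell_{\overline Q}$ differ, one of them differs from $z_Q$. Hence
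\begin{equation}\label{eq:cover}
R_t\subseteq C_t(Q)\cup C_t(\overline Q).
\end{equation}
For $t<g$, let $\psi_t(Q)$ consist of the candidates for $C_t(Q)$ in $L_{t+1}$. Let $\psi_g(Q)$ consist of the members of $L_{g+1}$ that have no node in $R\setminus C_g(Q)$.

For $t<g$, a vertex of $L_{t+1}$ has at least $r_{t+1}$ neighbors in $R_t$ by \eqref{eq:R}. A member of $L_{g+1}$ has at most one node in $R$. So \eqref{eq:cover} gives $\psi_t(Q)\cup\psi_t(\overline Q)=L_{t+1}$ for all $t\le g$. We apply Lemma~\ref{lem:bal} with $m=g+1$ and obtain sets $Q_i^t$.

We claim that $Q_1^t,Q_2^t\in\cU_t$ for $t\le g$. This is clear for $t=0$. If it holds for $t$, then the complementary pairs $Q_1^t,\widetilde Q_2^t$ and $Q_2^t,\widetilde Q_1^t$ lie in $\cU_t^-$, so $\psi_t$ is defined by hints on all four sets. For $t<g$, the set $Q_i^{t+1}$ satisfies \eqref{eq:Q} by Lemma~\ref{lem:bal} i), ii) and the inclusion $N_G[U]\subseteq X\cup Z$. By Lemma~\ref{lem:bal} iii), it belongs to $\cU_{t+1}$.

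\smallskip
\emph{The two outlines.}
Let $T_i$ be the subgraph of $T$ induced by $P$ and the members of $L_{g+1}$ that are in $Q_i^{g+1}$. Every node of $T$ is in $T_1$ or $T_2$. Let $O_i$ and $A_i'$ be the sets of deletions and additions in $T_i$. By Lemma~\ref{lem:bal},
\[
|Q_i^g|+|O_i|+|A_i'|\le 1+(k/2+\gamma k)+|P|\le\kappa,
\]
and the nodes of $R\setminus P$ in $T_i$ belong to $C_g(Q_i^g)\cup C_g(\widetilde Q_i^g)$.

A node of $T_i$ outside $P$ has all its $T$-neighbors in $T_i$. So each tree of $T_i$ can be rooted at a node of $R\cup P$. For the same reason, a component of $T_i-A$ that avoids $R\cup P$ is a component of $T-A$, and thus it meets $Z\cup Y$. Let $b_i$ be the number of such components. The parent of the top node of such a component is an addition. It is not a root, so it has one parent and one child. Hence at least $b_i$ pairs of $A_i'$ have both ends in $T_i$. Every pair of $A_i'$ has at least one end in $T_i$, namely its parent.

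Let $K_i$ consist of the nodes of $R$ in $T_i$, one vertex of $Z\cup Y$ from each of these $b_i$ components, the vertex nodes in $P$, and one vertex from the support of each deletion in $P$. Every component of $T_i-A$ contains a vertex of $K_i$ or a deletion of $P$. Therefore the support of every component of $O_i$ meets $K_i$, and the set $X_i=K_i\cup V(O_i)\subseteq X$ contains all vertex nodes of $T_i$. So the algorithm outputs $(Q_i^g\cup O_i,\,X_i,\,|A_i'|-b_i)$. These two outlines satisfy i) and ii) with $A_1=A_1'$ and $A_2=A_2'\setminus A_1'$.
\end{proof}

\noindent{\bf Joining two halves.}
We go through all functions $h\colon V\to H$ of Lemma~\ref{lem:hash}, where $H$ is disjoint from $V$. We also go through a small family of colorings $\chi\colon V\cup E(G)\cup(H\times H)\to\{0,1,2\}$ that realizes every assignment of colors to at most $4k$ elements. Lemma~\ref{lem:rect} provides such a family.

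Fix $h$ and $\chi$. For $i\in\{1,2\}$, an \emph{$i$-half} is a tuple $(U_i,D_i,B_i,s_i)$, where
\begin{itemize}
\item $U_i$ and $D_i$ are sets of vertex and edge deletions of color $i$, and the vertices of $V(D_i)$ have color $0$,
\item $B_i\subseteq V\times H$, and every $(u,t)\in B_i$ satisfies $\chi(u)=0$, $t\notin h(N_{\hG}[u])$, $\chi(h(u),t)=i$ and $\chi(t,h(u))=0$; if edge addition is not in $S$, then $B_i=\emptyset$,
\item $s_i$ is a non-negative integer function on $V$ that vanishes on the vertices of colors $1$ and~$2$.
\end{itemize}
A pair $(u,t)$ requests a new edge from $u$ to a vertex $v$ with $h(v)=t$, and $s_i(v)$ is a number of requests that $v$ accepts. The \emph{cost} of the half is $|B_i|$ plus the cost of $U_i\cup D_i$. For $v\in V$ and $t\in H$, let
\[
f_i(v)=\ell_{U_i\cup D_i}(v)-d_{B_i}(v)-s_i(v),\qquad \beta_i(t)=d_{B_i}(t)-\sum_{v\in h^{-1}(t)}s_i(v).
\]
The \emph{vector} of a $1$-half is $f_1$, and the vector of a $2$-half is $\ex-f_2$. A $1$-half and a $2$-half \emph{match} if their vectors agree outside $U_1\cup U_2$, $\beta_1+\beta_2=0$, and their total cost is at most $k_0$.

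For every outline $(F,X',a)$ and every $i$, we try all choices of
\begin{itemize}
\item the set $U_i\cup D_i\subseteq F$,
\item $s_i$ and the restriction of $d_{B_i}$ to $V$, as functions supported on $X'$ with sums at most $k$,
\item the restriction of $d_{B_i}$ to $H$, as the sum of a function supported on $h(X')$ with sum at most $k$ and a function on $H$ with sum at most $a$.
\end{itemize}
All these functions take non-negative integer values. Since $\binom{|H|+a}{a}\le2^{O(k)}d^a$ by \eqref{eq:bin}, there are $2^{O(k)}d^a$ choices. A choice determines $f_i$, $\beta_i$ and the cost. A factor computation finds an $i$-half with these data if there is one, and we list this half if its vector is tame. By \eqref{eq:outl}, we list at most $(d\theta)^{k/2}$ halves, up to a small factor.

\begin{lemma}\label{lem:match}
A solution exists if and only if two listed halves match for some $h$ and $\chi$.
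\end{lemma}

\begin{proof}
Suppose that two halves match. Let $U=U_1\cup U_2$ and $D=D_1\cup D_2$. By the colors, both unions are disjoint and $D\subseteq E(G-U)$. Also $B_1\cap B_2=\emptyset$. Since $\beta_1+\beta_2=0$, we can assign each $(u,t)\in B_1\cup B_2$ to a vertex $v\in h^{-1}(t)$ so that each $v$ is used $s_1(v)+s_2(v)$ times. Let $A$ consist of the resulting pairs $uv$. Their ends have color $0$, and they are additions because $h(v)\notin h(N_{\hG}[u])$. No pair arises twice, since the colors do not allow both $(u,h(v))$ and $(v,h(u))$ in $B_1\cup B_2$. Now the equality $f_1+f_2=\ex$ on $V\setminus U$ is exactly \eqref{eq:sol}.

Conversely, take the solution and the outlines of Lemma~\ref{lem:outl}. Choose $h$ for $X$ and $X^*=N_{\hG}[X]$. Partition $U\cup D$ into sets $U_i\cup D_i\subseteq F_i$. Orient each pair of $A_i$ as $(u,v)$ with $u\in X_i$, and put $(u,h(v))$ into $B_i$. The choice of $h$ gives $h(v)\notin h(N_{\hG}[u])$. For each $v\in X$, choose one $i$ with $v\in X_i$, and let $s_i(v)$ be the number of pairs of $A$ oriented towards $v$. All other values of $s_1$ and $s_2$ are zero. Because $h$ is injective on $X$, distinct pairs of $A$ have distinct unordered pairs of hash values. So the at most $4k$ color requirements are consistent, and some $\chi$ satisfies them.

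We obtain two matching halves. Their vectors vanish outside $X\cup Z$. They are tame, since weighted degrees in $G$ are at most $4d^2$ and $d_A\le d$. By Lemma~\ref{lem:outl} ii), the algorithm tries the data of both halves, and the halves that it lists for these data match as well.
\end{proof}

It remains to find a match without trying all pairs. The obstacle is that a half does not know which vertices the other half deletes. We apply Lemma~\ref{lem:center} with $r=k$ to the vectors of the listed halves. Let $*_1$ and $*_2$ be two new symbols. A \emph{key} of an $i$-half with vector $x$ is any string obtained from $x$ as follows:
\begin{itemize}
\item choose a center $z$ of $x$,
\item replace the entry at each $v\in U_i$ by $z(v)$ or by $*_i$,
\item replace by $*_{3-i}$ at most $k$ entries outside $U_i$ at which $x$ differs from $z$,
\item append $\beta_1$ if $i=1$, and $-\beta_2$ if $i=2$.
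\end{itemize}
Since $\dist(x,z)=O(k\lambda)$, each half has a small number of keys. We sort all keys, and for each key we find a cheapest $1$-half and a cheapest $2$-half that have it. We answer YES if, for some key, their total cost is at most $k_0$.

If two halves share a key, then their vectors agree at every $v\notin U_1\cup U_2$, because there the first half can only write $*_2$ and the second can only write $*_1$. So a YES-answer gives a match. Conversely, the vectors of matching halves are at distance at most $k$, so they have a common center $z$. Let $v\in U_i$. If the vector of the other half equals $z(v)$ at $v$, let the $i$-half write $z(v)$. Otherwise, let both halves write $*_i$. This gives a common key. By Lemma~\ref{lem:match}, the algorithm is correct.

\medskip
\noindent{\bf Running time.}
There are at most $16^k$ reduced instances and a small number of pairs $(h,\chi)$. Every stage takes time $(d\theta)^{k/2}$ up to a small factor, and $\theta=O(d^{1/g})$. So the total time is
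\[
2^{O(k)}d^{(1/2+1/(2g)+C\gamma)k}d^{O(1)}\cdot\poly(n),
\]
where $C$ depends only on $g$. Choose $g\ge2/\varepsilon$, and then $\gamma$ with $C\gamma\le\varepsilon/4$. The factor $d^{O(1)}$ is at most $d^{\varepsilon k/2}$ unless $k$ is bounded in terms of $\varepsilon$, and in that case we use brute force. This proves Theorem~\ref{thm:main}.

\subsection{The case of degree lists}
With lists, the constraints are no longer linear equations. We return to the random separation method of Cai, Chan and Chan~\cite{CCC}, which was used in~\cite{Gol}, but we use a biased coloring.

\begin{theorem}\label{thm:list}
For every $S$, the list version of \EGD\ can be solved deterministically in time $(2d)^{O(k)}\cdot\poly(n)$.
\end{theorem}

\begin{proof}
Consider a reduced instance. Two vertices are \emph{close} if they are at distance at most two in $G$ or adjacent in $\hG$. For any solution, at most $13kd^2$ vertices outside $X$ are close to $X$. Label the vertices by $\{1,\ldots,2d^2\}$, and call those with label $1$ \emph{red}. The labelings in which $X$ is red and no other vertex close to $X$ is red form a product set of density at least $(2d^2)^{-2k}4^{-7k}$. By Lemma~\ref{lem:rect}, we can list $(2d)^{O(k)}\cdot\poly(n)$ labelings that include one of them.

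Fix a labeling. The \emph{classes} are the components of the closeness relation on the red vertices. The sets $N_G[K]$ for distinct classes $K$ are disjoint, and vertices of distinct classes are non-adjacent in $\hG$. For the right labeling, $X$ is a union of classes. We reject the labeling if a vertex outside all the sets $N_G[K]$ has an inadmissible degree in $G$.

An \emph{option} for a class $K$ consists of a set $U_K\subseteq K$, at most $k$ edge deletions and additions inside $K\setminus U_K$, and a non-negative integer function $s$ supported on $K\setminus U_K$ with sum at most $k$. If edge addition is not in $S$, then $s=0$. We require that these operations, together with $s(v)$ further new edges at each $v$, give every vertex of $N_G[K]\setminus U_K$ an admissible degree. If $|K|>2k$, we only test the empty option. Otherwise $G[K]$ has at most $2kd$ edges, so there are $(2d)^{O(k)}$ choices for the deletions, for $s$, and for the degrees of the set of additions. For each choice, a factor computation finds suitable additions if they exist.

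We select one option for each class by dynamic programming over the classes. For every processed class with $s\ne0$, take the multiset of the positive values of $s$. The table is indexed by the multiset of these multisets, and it stores a cheapest selection for each index. We only need indices with total sum at most $2k$, and there are at most $3^{2k}$ of them. At the end, we test each entry for a set of new edges between distinct classes with degrees $s$. This is a factor computation in a complete multipartite graph, and its outcome depends only on the index. We accept if it succeeds and the stored cost plus $\frac12\sum_vs(v)$ is at most $k_0$.

Since the sets $N_G[K]$ are disjoint, an accepted selection gives a solution. Conversely, for the right labeling a solution induces an option for every class, and the entry with the index of this selection is accepted.
\end{proof}

\section{Lower bounds for Editing to a Graph of Given Degrees}\label{sec:low}
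In $k$-SUM we are given a target and $k$ lists of $N$ non-negative integers below $N^{2k}$. The task is to choose one number from each list so that the sum is the target. Meeting in the middle takes time $N^{\lceil k/2\rceil+o(1)}$. Chan, Itakura, Ma and Yu~\cite{CIMY} recently reduced the exponent to $\lceil k/2\rceil-\varepsilon_k$ for odd $k$. To our knowledge, no exponent $(1/2-\varepsilon)k$ with a fixed $\varepsilon>0$ is known for large $k$. Our reduction guesses carries, as in the work of Abboud, Lewi and Williams~\cite{ALW}.

\begin{theorem}\label{thm:sum}
Let $S$ contain vertex deletion and let $0<\varepsilon<1/2$. Suppose that the weighted version of \EGD\ with unit costs can be solved in time $f(k)d^{(1/2-\varepsilon)k}\cdot\poly(n)$ for some function $f$. Then there is a constant $c$ such that, for every fixed $k$, $k$-SUM can be solved in time $O(N^{(1/2-\varepsilon)k+c})$.
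\end{theorem}

\begin{proof}
Write the numbers and the target in base $\lceil\log_2N\rceil$ with $m=O(k\log N/\log\log N)$ digits. We try all $k^m=N^{o(1)}$ sequences of carries. Such a sequence determines the required sum $t_j$ of the $j$-th digits of the chosen numbers.

Create a vertex for each number. For each list, create $k+1$ vertices and join each of them to all numbers of the list by edges of weight one. For each position $j$, create a vertex and join it to every number with a non-zero $j$-th digit by an edge whose weight is that digit. Choose $\delta$ so that number vertices keep their degrees, list vertices lose one, and the vertex of position $j$ loses $t_j$. We skip the sequence if some $t_j$ or some value of $\delta$ is negative. The budget is $k$.

In a solution, one of the $k+1$ vertices of each list survives and is not incident with a deleted edge. So a number of this list is deleted. This uses the whole budget. Hence the solutions are exactly the choices of one number from each list with digit sums $t_j$. Both $d$ and the size of the instance are $N^{1+o(1)}$, and the claim follows.
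\end{proof}

For lists we need only the assumption $\mathrm{FPT}\ne\mathrm W[1]$. We use a reduction from \textsc{Clique} whose parameter can grow logarithmically with the size of the graph, an approach taken in~\cite{Exact}; see also~\cite{KPSXZ,Mol}. Below, $o(k)$ means $k/s(k)$ for a computable, non-decreasing and unbounded function $s$.

\begin{theorem}\label{thm:w1}
Unless $\mathrm{FPT}=\mathrm W[1]$, the list version of \EGD\ cannot be solved in time $f(k)d^{o(k)}\cdot\poly(n)$ for any computable $f$, and for $d=6$ it cannot be solved in time $2^{o(k)}\cdot\poly(n)$. This holds for $S=\{\text{vertex deletion}\}$ with unit weights and costs.
\end{theorem}

\begin{proof}
We reduce from the W[1]-hard \textsc{Multicolored Clique} problem~\cite{Book}. Let $F$ be a graph with $N\ge2$ vertices and independent color classes $V_1,\ldots,V_q$. The cliques with one vertex in each class correspond to the $0/1$ solutions of
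\[
r_i=\sum_{v\in V_i}y_v\quad(1\le i\le q),\qquad y_v=\sum_{u\in V_j\cap N_F(v)}z_{uv}\quad(1\le j\le q,\ v\notin V_j)
\]
with $r_1=\dots=r_q=1$, where $z_{uv}=z_{vu}$. In a solution, exactly $q^2$ of these equations have left side one.

Let $w\ge1$ and $b=\lceil N^{1/w}\rceil$. Using new variables for partial sums, replace each equation by a tree of depth at most $w$ of equations $x=x_1+\dots+x_p$ with $p\le b$. Give each occurrence of $y_v$ its own copy, and link the copies by a chain of equalities. Now every variable occurs in at most three equations, and every solution has at most $q^2(w+1)$ ones. Put $k=2q^2w$ and $d=b+4$.

Create a vertex for each variable; deleting it means setting the variable to one. For each equation $x=x_1+\dots+x_p$, create two guard vertices. The first is adjacent to $x_1,\ldots,x_p$, and its list allows it to lose zero or one neighbors. The second is adjacent to $x,x_1,\ldots,x_p$ and may lose zero or two neighbors. Attach to each guard a path of $k+1$ new vertices that must keep their degrees. Deleting a guard or a vertex of its path forces the deletion of the whole path, so this does not happen. Hence the two guards enforce exactly their equation. Each $r_i$ gets the list $\{d\}$, which forces its deletion, and the other variables get $\{0,\ldots,d\}$. The instance is equivalent to the given one, and its size is polynomial in $N+k$.

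Let $s$ be the function in the assumed running time, and compute $w_q$ with $s(w_q)\ge q^2$. For the first claim, take $w=w_q$. Then $k$ depends only on $q$, and $d^{k/s(k)}\le(6N^{1/w})^{2w}=36^wN^2$. For the second claim, take $w=\lceil\log_2N\rceil$, so that $d=6$. If $w\ge w_q$, then $2^{k/s(k)}\le2^{2w}\le4N^2$. Otherwise $N$ is bounded in terms of $q$. In both cases \textsc{Multicolored Clique} is FPT.
\end{proof}

\section{Conclusion}
We solved \EGD\ in time $2^{O(k)}d^{(1/2+\varepsilon)k}\cdot\poly(n)$, also with weights and costs, and its list version in time $(2d)^{O(k)}\cdot\poly(n)$. Our evidence that $1/2$ is the right constant is conditional on the hardness of $k$-SUM, and the reduction uses edge weights. We do not know whether a smaller constant is possible for unweighted graphs. The constants of Theorem~\ref{thm:list} are absolute, but those of Theorem~\ref{thm:main} grow as $\varepsilon$ decreases. It would be interesting to know whether the running time $2^{O(k)}d^{k/2}\cdot\poly(n)$ can be achieved.

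\begin{thebibliography}{99}\small
\bibitem{ALW} A.~Abboud, K.~Lewi and R.~Williams. Losing weight by gaining edges. ESA 2014.
\bibitem{AT} M.~K. Aguilera and S.~Toueg. A simple bivalency proof that $t$-resilient consensus requires $t+1$ rounds. \emph{Inform. Process. Lett.} 71 (1999).
\bibitem{AP} B.~Awerbuch and D.~Peleg. Sparse partitions. FOCS 1990.
\bibitem{Cai} L.~Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. \emph{Inform. Process. Lett.} 58 (1996).
\bibitem{CCC} L.~Cai, S.~M. Chan and S.~O. Chan. Random separation: a new method for solving fixed-cardinality optimization problems. IWPEC 2006.
\bibitem{CW} J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{J. Comput. System Sci.} 18 (1979).
\bibitem{CIMY} T.~M. Chan, R.~Itakura, Z.~Ma and Y.~Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
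\bibitem{CDFG} C.~Crespelle, P.~G. Drange, F.~V. Fomin and P.~A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. arXiv:2001.06867.
\bibitem{Book} M.~Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{Edm} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.} 17 (1965).
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31 (1984).
\bibitem{FNN} V.~Froese, A.~Nichterlein and R.~Niedermeier. Win-win kernelization for degree sequence completion problems. arXiv:1404.5432.
\bibitem{Gol} P.~A. Golovach. Editing to a graph of given degrees. \emph{Theoret. Comput. Sci.} 591 (2015); arXiv:1311.4768.
\bibitem{GM} P.~A. Golovach and G.~B. Mertzios. Graph editing to a given degree sequence. \emph{Theoret. Comput. Sci.} 665 (2017).
\bibitem{HS} E.~Horowitz and S.~Sahni. Computing partitions with applications to the knapsack problem. \emph{J. ACM} 21 (1974).
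\bibitem{IM} P.~Indyk and R.~Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
\bibitem{LLSZ} N.~Linial, M.~Luby, M.~Saks and D.~Zuckerman. Efficient construction of a small hitting set for combinatorial rectangles in high dimension. \emph{Combinatorica} 17 (1997), 215--234.
\bibitem{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2 (1988).
\bibitem{Mat} L.~Mathieson. Graph editing problems with extended regularity constraints. arXiv:1510.03482.
\bibitem{MS} L.~Mathieson and S.~Szeider. Editing graphs to satisfy degree constraints: a parameterized approach. \emph{J. Comput. System Sci.} 78 (2012).
\bibitem{Mol} H.~Molter. Running-time lower bounds under FPT $\ne$ W[1]. arXiv:2611.26080, 2026.
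\bibitem{MT} H.~Moser and D.~M. Thilikos. Parameterized complexity of finding regular induced subgraphs. \emph{J. Discrete Algorithms} 7 (2009).
\bibitem{Exact} \emph{On problems exactly as hard as FPT $=$ W[1]}. Preprint, arXiv:2612.10657, 2026.
\bibitem{Tutte} W.~T. Tutte. A short proof of the factor theorem for finite graphs. \emph{Canad. J. Math.} 6 (1954).
\end{thebibliography}

\end{document}
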